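\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\chih}{\hat{\chi}}
\newcommand{\chibh}{\hat{\underline{\chi}}}
\newcommand{\alb}{\underline{\alpha}}
\newcommand{\Fm}{\mathbf{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\go}{\mathring{\gamma}}
\newcommand{\no}{\mathring{\nabla}}
\newcommand{\lo}{\mathring{\triangle}}
\newcommand{\dvo}{\overset{\circ}{\dv}}

\begin{document}

\begin{center}
{\Large\bf Gravitational Wave Memory in Einstein--Maxwell Spacetimes\\[5pt]
from the Hamiltonian Constraint}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10pt}

\noindent{\bf Abstract:}
We give a short proof of the theorem of Bieri, Chen and Yau that, for solutions of the Einstein--Maxwell (EM) equations, the electromagnetic field enters the nonlinear memory of gravitational waves at highest order. The proof takes place on a single maximal slice. We differentiate a weighted quasi-local mass along the wave fronts in that slice and insert the Hamiltonian constraint. The radiated energy then appears directly as a sum of squares. Theorem~\ref{balance} is the resulting balance law at null infinity, and Theorem~\ref{memory} is the memory formula. Starting from the asymptotics established by N.~Zipser, the argument uses neither the Bianchi equations, nor the Maxwell equations, nor any elliptic problem on the slices.

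\tableofcontents

\section{Introduction and Main Results}

This paper is about the permanent displacement that a burst of radiation leaves in a system of freely falling test masses. D.~Christodoulou \cite{C} discovered that the energy carried by gravitational waves is itself a source of such a displacement. His result rests on the description of null infinity that he obtained with S.~Klainerman \cite{CK} for the vacuum equations. N.~Zipser \cite{Z} extended that description to the EM equations, and L.~Bieri, P.~Chen and S.-T.~Yau \cite{BCY} used it to determine the memory in the EM case.

The displacement is proportional to the total change $\Sigma^+-\Sigma^-$ of the asymptotic shear. The main theorem of \cite{BCY} (Theorem 2.6 in the published version) states that, on the unit sphere,
\[
\dvo(\Sigma^+-\Sigma^-)=\no\Phi,\qquad \lo\Phi=F-\bar F,\qquad
F=\int_{-\infty}^{\infty}\Big(|\Xi|^2+\tfrac12|A_F|^2\Big)\,du ,
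\]
where $\Xi$ and $A_F$ are the amplitudes of the gravitational and the electromagnetic radiation. Our result is a new proof of this theorem, under the same hypotheses.

The proof in \cite{BCY} follows \cite[Chapter 17]{CK}. It analyzes a Hodge system for a component of the second fundamental form by means of three auxiliary potentials, which solve Poisson equations on the slices. It also needs a separate theorem on the limit of the outgoing expansion. The shortest earlier argument that we know in this setting is Bieri's \cite{B}, written there for vacuum; see also \cite{BP}, and \cite{BG} for a perturbative version with matter. It takes limits in the Bianchi equations for the curvature components $\rho$ and $\sigma$. The two radiative curvature components that occur are then expressed through derivatives of $\Xi$, and $|\Xi|^2$ emerges after an integration by parts in $u$. This requires control of derivatives of the curvature and, with matter, of the stress-energy tensor. Finally, one can read off memory from the evolution of the Bondi mass aspect \cite{vdB,Fr}. That approach presupposes asymptotic expansions which are not among the conclusions of \cite{Z}.

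Our method is Riemannian. Let $K$, $h$ and $r$ be the Gauss curvature, the mean curvature and the area radius of a wave front in a maximal slice, and put
\[
\mm=rK-h+\frac1r .
\]
The standard variation formulas for $K$ and $h$ give an exact identity for the outward derivative of $\mm$. Only two of its terms survive at null infinity. One is the double divergence of the shear. The other is, by the Hamiltonian constraint, the energy flux. Since the identity is integrated against a test function, no derivative of the spacetime curvature or of the electromagnetic field occurs, and the radiative curvature components never appear.

The ingredients have well-known sources. Combining the variation of the mean curvature with the Gauss equation goes back to Geroch \cite{G} and Schoen and Yau \cite{SY}; Shi and Tam \cite{ST} applied it to the Brown--York mass. Brown, Lau and York \cite{BLY} showed in Bondi coordinates that the Brown--York density, integrated against a function, tends to the correspondingly weighted mass aspect. Our $\mm$ agrees with their density to leading order, up to normalization. The vanishing of the curl of $\dvo(\Sigma^+-\Sigma^-)$ comes from the same two surface equations as in \cite{CK,BCY}. What is new, to our knowledge, is the derivation of the memory formula from the variation of $\mm$.

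\medskip
We now fix the setting. With $G=c=1$, the EM equations for the metric $g$ and the $2$-form $\Fm$ are
\begin{equation}\label{EM}
R_{\mu\nu}=8\pi T_{\mu\nu}
=2\Big(\Fm_\mu{}^{\lambda}\Fm_{\nu\lambda}-\tfrac14g_{\mu\nu}\Fm_{\kappa\lambda}\Fm^{\kappa\lambda}\Big),
\qquad d\Fm=d\,{}^*\Fm=0 .
\end{equation}
The scalar curvature of $g$ vanishes, so the Riemann and Weyl tensors are related by
\begin{equation}\label{Weyl}
R_{\alpha\beta\gamma\delta}=W_{\alpha\beta\gamma\delta}
+\tfrac12\big(g_{\alpha\gamma}R_{\beta\delta}+g_{\beta\delta}R_{\alpha\gamma}
-g_{\beta\gamma}R_{\alpha\delta}-g_{\alpha\delta}R_{\beta\gamma}\big).
\end{equation}

\begin{Def}\label{data}
An initial data set $(H,\bar g,k,\Fm)$ is strongly asymptotically flat if, in coordinates near infinity and for a constant $M$,
\[
\bar g_{ij}=\Big(1+\frac{2M}{|x|}\Big)\delta_{ij}+o_4(|x|^{-3/2}),\qquad
k=o_3(|x|^{-5/2}),\qquad \Fm=o_3(|x|^{-5/2}).
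\]
\end{Def}

Zipser constructs the global development of small maximal data of this kind. It is foliated by maximal slices $H_t$, with future unit normal $T$ and lapse $\phi$, and by outgoing null cones $C_u$. As in \cite{CK,BCY}, the function $u$ increases outward. The sphere $S_{t,u}=H_t\cap C_u$ has metric $\gamma$, area element $d\mu$, area $4\pi r^2$, Gauss curvature $K$, and outward unit normal $N$ in $H_t$. We set $a=(Nu)^{-1}$.

Let $e_1,e_2$ be an oriented orthonormal frame on $S_{t,u}$, and let $e_3=T-N$, $e_4=T+N$. With $D$ the connection of $g$ and $k(X,Y)=-g(D_XT,Y)$, we write
\[
\delta=k_{NN},\qquad \epsilon_A=k_{AN},\qquad \eta_{AB}=k_{AB},\qquad
\theta_{AB}=g(D_AN,e_B),\qquad h=\tr\theta .
\]
The null second fundamental forms are $\chi=\theta-\eta$ and $\chib=-\theta-\eta$. A hat denotes the trace-free part, and a bar over a function denotes its mean over the sphere. The operators $\nabla$, $\dv$, $\curl$, $\triangle$ are those of $\gamma$; with a ring, they are those of the unit round metric $\go$. Our sign conventions are
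\[
\curl\epsilon=\nabla_1\epsilon_2-\nabla_2\epsilon_1,\qquad
{}^*\nabla f=(\nabla_2f,-\nabla_1f),\qquad
v\wedge w=v_{1C}w_{2C}-v_{2C}w_{1C}.
\]

\begin{Def}
The null components that we need are
\begin{gather*}
\rho(W)=\tfrac14W_{3434},\qquad \sigma(W)=\tfrac14{}^*W_{3434}=\tfrac12W_{1234},\qquad
\beta(W)_A=\tfrac12W_{A434},\\
\alb(\Fm)_A=\Fm_{A3},\qquad \alpha(\Fm)_A=\Fm_{A4},\qquad
\rho(\Fm)=\tfrac12\Fm_{34},\qquad \sigma(\Fm)=\Fm_{12}.
\end{gather*}
\end{Def}

Writing $R_{00}=R_{\mu\nu}T^\mu T^\nu$, we read off from \eqref{EM} that
\begin{equation}\label{Ric}
\begin{gathered}
R_{00}=\tfrac12\big(|\alb(\Fm)|^2+|\alpha(\Fm)|^2\big)+\rho(\Fm)^2+\sigma(\Fm)^2,\\
R_{11}+R_{22}=2\big(\rho(\Fm)^2+\sigma(\Fm)^2\big),\qquad
|R_{4A}|\le C|\alpha(\Fm)|\big(|\rho(\Fm)|+|\sigma(\Fm)|\big).
\end{gathered}
\end{equation}
In view of \eqref{Weyl}, the classical equations of Gauss, Codazzi and Ricci for the surface $S_{t,u}$ take the form
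\begin{align}
K+\tfrac14\tr\chi\tr\chib&=\tfrac12\chih\cdot\chibh-\rho(W)+\tfrac12(R_{11}+R_{22}),\label{Gauss}\\
\big(\dv\chih-\tfrac12\nabla\tr\chi+\chih\cdot\epsilon-\tfrac12\tr\chi\,\epsilon\big)_A
&=-\beta(W)_A+\tfrac12R_{4A},\label{Codazzi}\\
\curl\epsilon&=\sigma(W)-\tfrac12\chih\wedge\chibh.\label{Ricci}
\end{align}
Since $\tr k=0$, the Hamiltonian constraint for the scalar curvature $R_{\bar g}$ of $H_t$ is
\begin{equation}\label{Ham}
R_{\bar g}=|k|^2+2R_{00}=|\hat\eta|^2+2|\epsilon|^2+\tfrac32\delta^2+2R_{00}.
\end{equation}

\section{Null Asymptotics}

\subsection{Asymptotic Behavior}

Limits at null infinity are defined through the diffeomorphisms $\psi_{t,u}:S^2\to S_{t,u}$ of \cite{CK}. These follow the generators of each cone, and different cones are matched by the flow of $aN$ at $t=\infty$. We use them to regard a function $f$ on $S^2$ as a function on every $S_{t,u}$.

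For a $p$-covariant tensor $w$ tangent to the spheres, $w\to w_\infty$ means that $r^{-p}\psi_{t,u}^*w$ converges pointwise to $w_\infty(u,\cdot)$ as $t\to\infty$, with a bound that is uniform for $u$ in compact intervals. Such limits pass under integrals over $[u_1,u_2]\times S^2$, by dominated convergence. The symbols $O$ and $o$ are understood in the same sense. Integrals over $S^2$ refer to $\go$.

The next theorem lists everything that we take from the stability theory.

\begin{The}[Zipser \cite{Z}, extending \cite{CK}]\label{Zipser}
The development of sufficiently small, maximal, strongly asymptotically flat data has the following properties.
\begin{itemize}
\item[(a)] The metrics $r^{-2}\psi_{t,u}^*\gamma$ converge to $\go$, together with their first derivatives on $S^2$. For every smooth $f$ on $S^2$ we have $aN(f)\to0$.
\item[(b)] $a\to1$, \ $r\tr\chib\to-2$, \ $\tr\chi-2/r=O(r^{-2})$, \ and \ $\epsilon=o(r^{-1})$.
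\item[(c)] $r^2\chih\to\Sigma$ and $r\hat\eta\to\Xi$. These limits are symmetric and trace-free, and $\partial_u\Sigma=-\Xi$.
\item[(d)] $r^3\rho(W)\to P$, \ $r^3\sigma(W)\to Q$, \ and \ $r\alb(\Fm)\to A_F$. Moreover $\beta(W)=o(r^{-3})$, and $\alpha(\Fm)$, $\rho(\Fm)$, $\sigma(\Fm)$ are $O(r^{-2})$.
\item[(e)] $|\Xi|+|A_F|\le C(1+|u|)^{-3/2}$ \ and \ $|P-\bar P|+|Q-\bar Q|\le C(1+|u|)^{-1/2}$.
\end{itemize}
\end{The}

The $O$ and $o$ bounds are weakened forms of the estimates in Zipser's existence theorem. The limits and the decay in $u$ are among her conclusions at null infinity; they are also the starting point of \cite{BCY}, where they are quoted in Section 2.1.

Part (a) is what gives $\dvo$ and $\partial_u$ their meaning as limits, and we recall why it holds. In the coordinates defined by $\psi_{t,u}$ one has $\partial_t=\phi e_4$ and $\partial_u=aN+b$, with $b$ tangent to the spheres, and
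\[
\partial_t(r^{-2}\gamma)=r^{-2}\big(2\phi\chi-\overline{\phi\tr\chi}\,\gamma\big),\qquad
\partial_tb=-a\phi\big(2\epsilon+\nabla\log(a/\phi)\big).
\]
The existence theorem bounds $\chi-\gamma/r$, $r\nabla\chi$, $\epsilon$, $\nabla a$ and $\nabla\phi$ by $Cr^{-2}$. Hence $r^{-2}\gamma$ converges in $C^1(S^2)$, and $b$ converges as a vector field on $S^2$. The matching of the cones says that the limit of $b$ is zero, and $aN(f)=-b(f)$.

We record some immediate consequences. By (a), for smooth $f$ on $S^2$,
\[
r^{-2}\psi_{t,u}^*d\mu\to d\mu_{\go},\qquad r\nabla f\to\no f,\qquad r^2\nabla^2f\to\no^2f .
\]
We have $2h=\tr\chi-\tr\chib$, $2\delta=\tr\chi+\tr\chib$, $\hat\theta=\chih+\hat\eta$ and $\chibh=-\hat\theta-\hat\eta$. So (b) and (c) give
\begin{equation}\label{lim}
rh\to2,\qquad r\delta\to0,\qquad r\hat\theta\to\Xi,\qquad r\chibh\to-2\Xi .
\end{equation}
By (d) and \eqref{Ric},
\begin{equation}\label{matter}
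r^2R_{00}\to\tfrac12|A_F|^2,\qquad R_{11}+R_{22}=o(r^{-3}),\qquad R_{4A}=o(r^{-3}).
\end{equation}

\subsection{Mass Aspect and Bondi Mass}

\begin{The}\label{balance}
For every smooth function $f$ on $S^2$ and all $u_1<u_2$,
\begin{equation}\label{bal}
-\Big[\int_{S^2}f\,(P+\Sigma\cdot\Xi)\Big]_{u_1}^{u_2}
=\int_{u_1}^{u_2}\!\!\int_{S^2}\Big\{\Xi\cdot\no^2f+f\big(|\Xi|^2+\tfrac12|A_F|^2\big)\Big\}\,du .
\end{equation}
\end{The}

\noindent{\bf Proof:}
Put
\[
\mm=rK-h+\frac1r,\qquad \mathcal E=\tfrac12\big(R_{\bar g}+|\hat\theta|^2\big).
\]
We first compute their limits. Since $2h=\tr\chi-\tr\chib$,
\[
\frac{\mm}{r}=K+\tfrac14\tr\chi\tr\chib-\tfrac14\Big(\tr\chi-\frac2r\Big)\Big(\tr\chib+\frac2r\Big),
\]
and the last product is $o(r^{-3})$ by (b). The Gauss equation \eqref{Gauss} and the constraint \eqref{Ham}, together with \eqref{lim} and \eqref{matter}, therefore give
\begin{equation}\label{twolimits}
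r^2\mm\to-(P+\Sigma\cdot\Xi),\qquad r^2\mathcal E\to|\Xi|^2+\tfrac12|A_F|^2 .
\end{equation}
In particular, $r^2K=r\mm+rh-1\to1$.

Now fix $t$. Let a prime denote the Lie derivative along $aN$, whose flow moves the spheres of $H_t$ at unit rate in $u$. Then
\[
\gamma'=2a\theta,\qquad (d\mu)'=ah\,d\mu,\qquad r'=\tfrac r2\,\overline{ah}.
\]
Under a variation $s$ of the metric of a surface, $2K$ changes by $\dv\dv s-\triangle\tr s-K\tr s$ \cite[Theorem 1.174]{Besse}. With $s=2a\theta$ this gives
\begin{equation}\label{varK}
(K\,d\mu)'=\big\{\dv\dv(a\hat\theta)-\tfrac12\triangle(ah)\big\}\,d\mu .
\end{equation}
The variation of the mean curvature and the Gauss equation in $H_t$ are
\[
h'=-\triangle a-a\big(|\theta|^2+\operatorname{Ric}_{\bar g}(N,N)\big),\qquad
2\operatorname{Ric}_{\bar g}(N,N)=R_{\bar g}-2K+h^2-|\theta|^2 .
\]
Since $|\theta|^2=|\hat\theta|^2+\frac12h^2$, they combine to
\begin{equation}\label{varh}
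(h\,d\mu)'=\big\{-\triangle a+a\big(K+\tfrac14h^2\big)-a\mathcal E\big\}\,d\mu .
\end{equation}
Insert \eqref{varK} and \eqref{varh} into
\[
(\mm\,d\mu)'=r(K\,d\mu)'-(h\,d\mu)'+\big\{r'(K-r^{-2})+ah/r\big\}\,d\mu ,
\]
multiply by $f$, and integrate by parts on the sphere. The result is the exact identity
\begin{equation}\label{exact}
\frac{d}{du}\int_{S_{t,u}}f\,\mm\,d\mu
=\int_{S_{t,u}}\big\{a\,r\hat\theta\cdot\nabla^2f+af\mathcal E+\mathcal R\big\}\,d\mu ,
\end{equation}
where
\[
\mathcal R=a\Big(1-\frac{rh}{2}\Big)\triangle f
+f\,(r'-a)\Big(K-\frac1{r^2}\Big)
-\frac{af}{4}\Big(h-\frac2r\Big)^2+\mm\,aN(f).
\]

Each of the four terms of $\mathcal R$ is $o(r^{-2})$. Indeed, $a$, $r'$, $rh/2$ and $r^2K$ tend to $1$, both $\triangle f$ and $\mm$ are $O(r^{-2})$, and $aN(f)\to0$. Integrate \eqref{exact} from $u_1$ to $u_2$ and let $t\to\infty$. By \eqref{twolimits} and $r\hat\theta\to\Xi$, we obtain \eqref{bal}. \hfill$\Box$

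\medskip
The case $f=1$ is a check on the constants. By the Gauss--Bonnet theorem, the Hawking mass of $S_{t,u}$ is $\frac r{8\pi}\int(K+\frac14\tr\chi\tr\chib)\,d\mu$. Its limit, the Bondi mass, is thus $M(u)=-\frac1{8\pi}\int_{S^2}(P+\Sigma\cdot\Xi)$. So \eqref{bal} contains Zipser's mass loss formula
\[
\partial_uM=\frac1{8\pi}\int_{S^2}\Big(|\Xi|^2+\tfrac12|A_F|^2\Big).
\]

\subsection{Permanent Displacement Formula}

\begin{The}[Bieri, Chen and Yau \cite{BCY}]\label{memory}
In a spacetime with the properties (a)--(e), the limits $\Sigma^\pm=\lim_{u\to\pm\infty}\Sigma(u,\cdot)$ exist. Define
\[
F=\int_{-\infty}^{\infty}\Big(|\Xi|^2+\tfrac12|A_F|^2\Big)\,du ,
\]
and let $\Phi$ be the function of mean zero on $S^2$ with $\lo\Phi=F-\bar F$. Then
\begin{equation}\label{main}
\dvo(\Sigma^+-\Sigma^-)=\no\Phi ,
\end{equation}
and this equation determines $\Sigma^+-\Sigma^-$.
\end{The}

\noindent{\bf Proof:}
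By (c) and (e), the tensor $\Sigma$ is bounded and has limits $\Sigma^\pm$, with
\[
\Sigma^+-\Sigma^-=-\int_{-\infty}^{\infty}\Xi\,du .
\]
The function $F$ is bounded as well. Let $f$ be smooth with mean zero on $S^2$. Then (e) shows that
\begin{equation}\label{ends}
\int_{S^2}f\,(P+\Sigma\cdot\Xi)\to0,\qquad
\int_{S^2}f\,(Q+\Sigma\wedge\Xi)\to0\qquad\text{as }u\to\pm\infty .
\end{equation}
Letting $u_1\to-\infty$ and $u_2\to\infty$ in Theorem~\ref{balance}, we get
\begin{equation}\label{electric}
\int_{S^2}(\Sigma^+-\Sigma^-)\cdot\no^2f=\int_{S^2}fF=-\int_{S^2}\no\Phi\cdot\no f .
\end{equation}

Next, by (b), (c), (d) and \eqref{matter}, the Codazzi equation \eqref{Codazzi} says that
\[
\dv\chih-\tfrac12\nabla\tr\chi=r^{-1}\epsilon+o(r^{-3}).
\]
Integrate it against ${}^*\nabla f$, which is $O(r^{-1})$ and divergence-free. The term $\nabla\tr\chi$ drops out, and multiplication by $r^2$ leaves
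\[
-r^2\int_{S_{t,u}}\chih\cdot\nabla({}^*\nabla f)\,d\mu
=r\int_{S_{t,u}}f\curl\epsilon\,d\mu+o(1).
\]
By \eqref{Ricci} and \eqref{lim}, $r^3\curl\epsilon\to Q+\Sigma\wedge\Xi$. Hence, for every $u$,
\[
-\int_{S^2}\Sigma\cdot\no({}^*\no f)=\int_{S^2}f\,(Q+\Sigma\wedge\Xi).
\]
Letting $u\to\pm\infty$ and using \eqref{ends}, we get
\begin{equation}\label{magnetic}
\int_{S^2}(\Sigma^+-\Sigma^-)\cdot\no({}^*\no f)=0=-\int_{S^2}\no\Phi\cdot{}^*\no f .
\end{equation}

Every smooth $1$-form on $S^2$ can be written as $\no f_1+{}^*\no f_2$, with $f_1$ and $f_2$ of mean zero. So \eqref{electric} and \eqref{magnetic} together are \eqref{main} in the sense of distributions.

Finally, on symmetric trace-free tensors $\dvo$ is elliptic, and it is injective because $S^2$ carries no nonzero holomorphic quadratic differential. Injectivity gives uniqueness. As $F$ is bounded, ellipticity puts $\Phi$ and $\Sigma^+-\Sigma^-$ in $W^{2,p}(S^2)$ for all $p<\infty$. Both are therefore $C^1$, and \eqref{main} holds classically. \hfill$\Box$

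\medskip
The smallness of the data was used only through Theorem~\ref{Zipser}. The electromagnetic field entered only through \eqref{matter} and the decay of $A_F$ in $u$. The same proof thus applies to any trace-free stress-energy tensor with this behavior, with $\lim r^2R_{00}$ in place of $\frac12|A_F|^2$.

\section{Wave Experiments}

We close by recalling what Theorem~\ref{memory} means for a detector. This interpretation is taken from \cite{C} and \cite[Section 3]{BCY} and is not reproved here. Consider uncharged test masses at distance $r$ from the source, placed at separation $d_0$ from a reference mass in the plane transverse to the wave. To leading order in $1/r$, and with the conventions of \cite{BCY}, the Jacobi equation gives the permanent displacements
\[
\Delta x^A_{(B)}=-\frac{d_0}{r}\,\big(\Sigma^+_{AB}-\Sigma^-_{AB}\big).
\]
The right-hand side depends linearly on $F$, by \eqref{main}. The two contributions to $F$ both come from the single density
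\[
\mathcal E=\tfrac12\big(|k|^2+|\hat\theta|^2\big)+8\pi T_{00}
\]
in \eqref{exact}, where each is of order $r^{-2}$. This is why electromagnetic radiation displaces the masses at the same order as the nonlinear effect of the gravitational waves.

\end{document}
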